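\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Multiple points and positivity]{Multiple points and positivity.\\
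A Berstel--Soittola theorem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(z)=\sum_r a_rz^r=G/H$ be a rational generating function in $d$ variables with nonnegative integer coefficients. It is called $\N$-rational if it counts paths in a finite graph. For $d=1$, Berstel and Soittola characterized this property by the dominant poles. We prove a counterpart for every $d$ and every support cone. Under explicit nondegeneracy hypotheses, $F$ is $\N$-rational exactly when each factor of $H$ that reaches the domain of convergence has only smooth positive minimal points, and $G$ vanishes at no minimal point of $H$. Multiple points of any order are allowed.

We deduce that $F$ is $\N$-rational whenever its coefficients stay nonnegative under small perturbations of $G$ and $H$. Nonnegativity, which is undecidable in general, is therefore decidable outside a nowhere dense set of inputs. For example, $1/(1-x-y-z+cxyz)$ is $\N$-rational for integers $c\le 3$, but not for $c=4$.
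\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{PW1,PW2}, Pemantle and Wilson showed how to obtain the asymptotics of a multivariate sequence from the minimal points of its pole variety, when these are smooth or multiple points. Their program is aimed above all at sequences with nonnegative terms, and it leaves open which local geometries such sequences actually produce. The fastest algorithms of the later theory also take nonnegativity as an input \cite{MS}.

This article treats the converse problem. Starting from the minimal points, we recover the positivity of the coefficients and a finite combinatorial model that explains it. The model is a transfer matrix, and the series that have one are called \emph{$\N$-rational}, or \emph{$\R_+$-rational} if real weights are allowed. Three examples show what has to be distinguished.
\begin{enumerate}
\item The function
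$$\frac{G(x,y)}{(1-x-2y)(1-2x-y)}$$
is a rescaled form of the dice game in \cite{PW2}, with an arbitrary numerator. It has a double point at which two factors cross.
\item The lemniscate of \cite{PW2},
$$\frac{19}{19-20x-20y+5x^2+14xy+5y^2-2x^2y-2xy^2+x^2y^2},$$
has a double point with the same local geometry, but its denominator is irreducible.
\item The function
$$\frac1{1-x-y-z+cxyz}$$
has nonnegative coefficients for $c\le4$, by a theorem of Askey and Gasper \cite{AG,GRZ}. At $c=4$ it has a cone point.
\end{enumerate}
We shall see that the first is $\N$-rational for every integer polynomial $G$ that is positive at the minimal points, provided that none of finitely many initial coefficients is negative. The second is not even $\R_+$-rational. The third is $\N$-rational for integers $c\le3$, and not for $c=4$.

The general statement is that $\N$-rationality forces the minimal points to be multiple points arising from a global factorization into smooth sheets, and that a strict form of this condition is sufficient. A consequence is that, among pairs $(G,H)$ of degree at most $D$, where $D\ge2$, \emph{the set where $G/H$ has nonnegative coefficients and the set where it is $\R_+$-rational have the same interior}. At integer points of that interior with $H(0)=1$, the series is $\N$-rational.

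Our approach is as follows. A saddle point analysis gives a ratio limit theorem for the coefficients of one sheet, uniformly up to the faces of the support cone. We then cut the series off gradually at a large degree. The ratio theorem reduces the signs of the resulting remainder to a problem in one variable, and this yields a positive linear system with two unknown series. An induction on the number of sheets handles multiple points.

Section~\ref{sec:prelim} contains the definitions. The theorems are stated and illustrated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. The characterization does not cover every rational function, and Section~\ref{sec:future} describes what remains.

\subsection*{Earlier work}

In one variable, a rational series with coefficients in $\N$ is $\N$-rational if and only if, for some $q$, each of its $q$ sections is a polynomial or has a unique dominant pole. Necessity is due to Berstel \cite{Be}, and sufficiency to Soittola \cite{So} and to Katayama, Okamoto and Enomoto \cite{KOE}; see \cite{SS,BM}. To our knowledge no comparable criterion has been available in several commuting variables. The question is discussed by Gessel \cite{Ge} and by Garrabrant and Pak \cite{GP}.

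The closest multivariate results concern powers of a polynomial. P\'olya's theorem was extended by Handelman \cite{Ha}, De Angelis \cite{DA1,DA2}, and Tan and To \cite{TT}. The last authors characterize the homogeneous polynomials $p$ whose large powers have all coefficients positive. Their conditions, strict dominance on tori and positive derivatives on faces, are the model for our Definition~\ref{def:perron}. In our language they prove eventual positivity for denominators $1-p$. Here the sheets are arbitrary algebraic hypersurfaces, they may cross, the support is any finitely generated semigroup, and the conclusion is a transfer matrix. Straub and Zudilin \cite{SZ} observed in examples that singular points of the pole variety appear on the boundary of the region of positivity. Theorem~\ref{thm:stable} shows that singular minimal points cannot occur in its interior.

The idea of absorbing negative terms into an auxiliary geometric series goes back to Soittola. Our necessary condition is an application of Perron--Frobenius theory in the manner of Berstel. The main new work is the sufficient condition. The results are summarized below.

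\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Result} & \textbf{Hypotheses} & \textbf{Conclusion}\\
\hline\hline
Theorem~\ref{thm:suff} & Perron sheets, positive numerator & nonnegative $\Rightarrow$ $\N$-rational\\
\hline
Theorem~\ref{thm:nec} & $\N$-rational & smooth global sheets\\
\hline
Theorem~\ref{thm:iff} & nondegenerate on faces and crossings & exact criterion\\
\hline
Theorem~\ref{thm:stable} & stably nonnegative & $\N$-rational\\
\hline
Corollary~\ref{cor:decide} & outside a nowhere dense set & nonnegativity is decidable\\
\hline
\end{tabular}
\end{center}

\section{Preliminary definitions and notation}\label{sec:prelim}

We write $z=(z_1,\dots,z_d)$, $z^r=\prod_j z_j^{r_j}$ and $|r|=\sum_j r_j$. For a series $f$, the inequality $f\ge0$ refers to its coefficients, and $f_{<n}$ and $f_{\ge n}$ are its parts of total degree less than $n$ and at least $n$. The letter $K$ denotes either $\Z$ or a subfield of $\R$, and $K_+$ is the set of its nonnegative elements. Denominators and their factors have constant term $1$ unless we say otherwise.

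\begin{definition}[Positive rational series]
A series is \emph{$K_+$-rational} if it is an entry of the solution of a finite system $\ff=\bb+\mP\ff$, where the vector $\bb$ and the matrix $\mP$ have entries in $K_+[z]$ and $\mP(0)=0$. For $K=\Z$ we say \emph{$\N$-rational}.
\end{definition}

An $\N$-rational series thus counts paths in a finite directed graph whose edges are marked by monomials. The $K_+$-rational series are closed under sums and products \cite{SS}.

Most counting sequences are supported on less than the whole orthant, so we fix a finite nonempty set $A\subset\N^d\setminus\{0\}$ and let $\Sigma$ be the additive semigroup it generates, with $0$ included. We write $K[\Sigma]$ for the polynomials supported on $\Sigma$. On a first reading one may take $\Sigma=\N^d$.

A \emph{face} of $\Sigma$ is its intersection with a face of the real cone that it spans. A face $\tau$ is generated by $A\cap\tau$, and is the zero set of a linear form that is nonnegative on $\Sigma$. We write $H_\tau$ for the sum of the terms of $H$ with exponents in $\tau$.

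Let $X$ be the set of maps $\xi:\Sigma\to\C$, written $r\mapsto\xi^r$, with $\xi^0=1$ and $\xi^{r+s}=\xi^r\xi^s$. It is a closed subset of $\C^A$, and the elements of $\C[\Sigma]$ are functions on it. Each point of $\C^d$ defines a point of $X$, and $X=\C^d$ if $\Sigma=\N^d$. The \emph{support} $\{r:\xi^r\ne0\}$ of a point is a face. We call the point \emph{inner} if its support is $\Sigma$, and \emph{facial} otherwise. The point with support $\{0\}$ is $\zero$, and $1_\tau\in X$ is the indicator function of a face $\tau$.

Let $X_+$ be the set of points with nonnegative values. For $t\in\C$ define $t\cdot\xi$ by $(t\cdot\xi)^r=t^{|r|}\xi^r$. The \emph{ray} of $x\in X_+\setminus\{\zero\}$ is $\{t\cdot x:t>0\}$. The \emph{torus} over $x$ is
$$\T(x)=\{\xi\in X:|\xi|=x\}=\{\omega x:\omega\in\C^d,\ |\omega_1|=\dots=|\omega_d|=1\}.$$

\begin{definition}[Minimal points]
For $H\in\R[\Sigma]$ and $x\in X_+\setminus\{\zero\}$, let $t_H(x)\in(0,\infty]$ be the least $t>0$ such that $H$ has a zero on $\T(t\cdot x)$. The zeros on that torus are the \emph{minimal points} of $H$ over the ray of $x$. Put $\Delta_H=\{\zero\}\cup\{x:t_H(x)\ge1\}$.
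\end{definition}

Write $1/H=\sum u_rz^r$. If $|H|\ge c>0$ on $\T(t\cdot x)$ for $0\le t\le t_1$, then Cauchy's inequality in $t$, followed by integration over $\omega$, gives
\begin{equation}\label{eq:cauchy}
|u_r|\,x^r\le c^{-1}t_1^{-|r|}.
\end{equation}
Hence $1/H$ converges absolutely at $x$ if and only if $t_H(x)>1$. The inner minimal points correspond to the minimal singularities of $1/H$ in the sense of \cite{PW2}.

\begin{definition}[Perron polynomials]\label{def:perron}
A \emph{positive tangent vector} at $y\in X_+$ is a nonzero linear map $\delta:\R[\Sigma]\to\R$ such that $\delta(fg)=f(y)\,\delta g+g(y)\,\delta f$ and $\delta z^r\ge0$ for all $r\in\Sigma$. A polynomial $H\in\R[\Sigma]$ is \emph{Perron on a ray} if
\begin{itemize}
\item[(P1)] it has exactly one minimal point $y$ over the ray, and $y\in X_+$;
\item[(P2)] $\delta H<0$ for every positive tangent vector $\delta$ at $y$.
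\end{itemize}
It is \emph{Perron} if it is Perron on every ray. Its set of minimal points is then denoted $\Gamma_H$.
\end{definition}

For $\Sigma=\N^d$, condition (P2) says that $\partial H/\partial z_j<0$ at $y$ for every $j$. So in each direction of the closed orthant, the first singularity is to be a single smooth nonnegative point with a strictly positive normal. For any $A$, the polynomial $1-\sum_{\alpha\in A}h_\alpha z^\alpha$ is Perron when all $h_\alpha>0$. In general a Perron polynomial has coefficients of both signs and many other real sheets.

The Euler derivative $\delta z^r=|r|y^r$ is a positive tangent vector at any $y\ne\zero$. Thus, for Perron $H$, the number $t_H(x)$ is the first positive root of $t\mapsto H(t\cdot x)$, and this root is simple. It therefore depends continuously on $x$. It follows that $\Gamma_H$ is compact and that $\Delta_H=\{t\cdot y:y\in\Gamma_H,\ 0\le t\le1\}$.

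Finally, let $\delta$ be a positive tangent vector at $y$, and put $\delta_tz^r=t^{|r|}\delta z^r$. If $G/H=\sum a_rz^r$ with $G,H\in\R[\Sigma]$, the Leibniz rule gives the following identity of power series in $t$:
\begin{equation}\label{eq:leibniz}
\sum_r a_r\,t^{|r|}\,\delta z^r=\frac{H(t\cdot y)\,\delta_tG-G(t\cdot y)\,\delta_tH}{H(t\cdot y)^2}.
\end{equation}

\section{Main theorems and illustrative examples}\label{sec:results}

We begin with the sufficient condition. It places no restriction on the number of sheets through a minimal point, on their multiplicities, or on the angles at which they meet.

\begin{theorem}[Sufficient condition]\label{thm:suff}
Let $F=G/H=\sum a_rz^r$, where $H=H_0H_1\cdots H_m$ with $m\ge1$, and $G,H_0,\dots,H_m\in K[\Sigma]$. Suppose that
\begin{itemize}
\item[(i)] $H_1,\dots,H_m$ are Perron (they need not be distinct);
\item[(ii)] $H_0$ vanishes at no minimal point of $H$;
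\item[(iii)] $G$ is positive at every minimal point of $H$.
\end{itemize}
Then $a_r>0$ for all but finitely many $r\in\Sigma$, and $F$ is $K_+$-rational if and only if $F\ge0$.
\end{theorem}

\begin{unremark}
By (i) and (ii), the minimal points of $H$ are the points of $\Delta_{H_1}\cap\dots\cap\Delta_{H_m}$ at which one of $H_1,\dots,H_m$ vanishes. Nothing is required of $G$ or $H_0$ on the remaining parts of the sheets $\Gamma_{H_j}$. For $d=1$, take $H_1=\dots=H_m$ to be the irreducible factor that vanishes at the unique dominant pole. The theorem is then Soittola's.
\end{unremark}

\begin{example}[two lines]
Both factors of $H=(1-x-2y)(1-2x-y)$ are Perron for $\Sigma=\N^2$. The minimal points form the broken line through $(\frac12,0)$, $(\frac13,\frac13)$ and $(0,\frac12)$. If $G\in\Z[x,y]$ is positive on this broken line, then $G/H$ has only finitely many negative coefficients, and it is $\N$-rational if it has none.
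\end{example}

The necessary condition needs no nondegeneracy hypothesis.

\begin{theorem}[Necessary condition]\label{thm:nec}
Take $\Sigma=\N^d$, and let $F=G/H$ be $K_+$-rational and in lowest terms. Let $Q$ be an irreducible factor of $H$ in $K[z]$ that vanishes at an inner minimal point of $H$. Then there are a connected real analytic hypersurface $\Gamma\subset\R_{>0}^d$, meeting each inner ray once, and a nonempty subset $\Omega$ of the unit torus, such that the inner minimal points of $Q$ are exactly the points $\omega x$ with $\omega\in\Omega$ and $x\in\Gamma$. At each of them $\sum_jz_j\,\partial Q/\partial z_j\ne0$.

In particular, near any inner minimal point of $H$ the pole variety is a union of smooth sheets, which belong to distinct irreducible factors.
\end{theorem}

\begin{example}[the lemniscate]
With $a=1-x$ and $b=1-y$, the denominator of the second example in Section~\ref{sec:intro} is $a^2b^2+4a^2+10ab+4b^2$. Its discriminant in $a$ is $b^2(36-16b^2)$, which is not a square, and its coefficients as a polynomial in $a$ have no common factor. So it is irreducible. It is singular at $(1,1)$, which is minimal by \cite{PW2}. The function is therefore not $\R_+$-rational.
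\end{example}

The two conditions meet when we exclude degeneracies on the faces and at the crossings.

\begin{theorem}[Exact criterion]\label{thm:iff}
Suppose that $d\ge2$ and that $\Sigma$ generates the group $\Z^d$. Let $F=G/H$ be in lowest terms, where $H=H_0H_1\cdots H_m$ with $m\ge1$, and $G,H_0,\dots,H_m\in K[\Sigma]$. Suppose that $H_0$ vanishes at no minimal point of $H$, and that each of $H_1,\dots,H_m$ is irreducible in $K[z]$ and vanishes at an inner minimal point of $H$. Assume that
\begin{itemize}
\item[(a)] $H_1,\dots,H_m$ are Perron on every facial ray;
\item[(b)] $G\ne0$ at the facial minimal points of $H$, and at those minimal points where $H_j$ vanishes for two or more indices $j$.
\end{itemize}
Then $F$ is $K_+$-rational if and only if $F\ge0$, each of $H_1,\dots,H_m$ is Perron, and $G$ vanishes at no minimal point of $H$.
\end{theorem}

The next theorem makes no assumption about the singularities. Let $B\subset\Sigma$ be a finite set containing $0$, and containing $\alpha$ and $2\alpha$ for each $\alpha\in A$. One example is $B=\{r\in\N^d:|r|\le D\}$ with $D\ge2$. Consider the pairs $(G,H)$ of real polynomials supported on $B$ with $H(0)>0$, and let $\cP_B$ be the closed subset on which $G/H\ge0$.

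\begin{theorem}[Stable nonnegativity]\label{thm:stable}
Let $(G,H)$ be an interior point of $\cP_B$ with coefficients in $K$ and $H(0)=1$. Then $H$ is Perron, $G>0$ on $\Gamma_H$, and $G/H$ is $K_+$-rational.
\end{theorem}

When the numerator is $1$ there is a sharper statement, valid for every pattern of monomials.

\begin{corollary}[Numerator one]\label{cor:one}
Let $H\in K[\Sigma]$ satisfy $1/H\ge0$. Let $p\in K_+[\Sigma]$ have no constant term and a positive coefficient at each $\alpha\in A$. Then $H-p$ is Perron and $1/(H-p)$ is $K_+$-rational.

In particular, in the space of polynomials $H=1-\sum_{\alpha\in A}h_\alpha z^\alpha$, each line parallel to $(1,\dots,1)$ contains at most one $H$ for which $1/H$ is nonnegative without being $\R_+$-rational.
\end{corollary}

\begin{example}[the Askey--Gasper family]\label{eg:AG}
Let $H_c=1-x-y-z+cxyz$ and $\Sigma=\N^3$. For $c>4$ the polynomial $H_c(t,t,t)$ has no positive root, so $1/H_c$ has a negative coefficient by Pringsheim's theorem.

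For $c=4$ we have $1/H_4\ge0$ by \cite{AG,GRZ}, and $H_4(t,t,t)=(1-2t)^2(1+t)$. Hence $(\frac12,\frac12,\frac12)$ is minimal. The irreducible polynomial $H_4$ is singular there, so $1/H_4$ is not $\R_+$-rational.

Now let $c<4$. On the face $z=0$ the minimal points are the nonnegative points with $x+y=1$. At these, $\partial_xH_c=\partial_yH_c=-1$ and $\partial_zH_c=-1+cxy<0$. The other faces are alike. On inner rays write $H_c=H_4(1-R)$, where $R=(4-c)xyz/H_4\ge0$. The series $R$ has positive coefficients at $xyz$, $x^2yz$, $xy^2z$ and $xyz^2$, so the proof of Corollary~\ref{cor:one} gives (P1) and (P2) on these rays. Thus $H_c$ is Perron, and $1/H_c=(1/H_4)/(1-R)\ge0$. We conclude that, for integer $c$, the series $1/H_c$ is $\N$-rational if and only if $c\le3$.
\end{example}

No algorithm decides nonnegativity for all rational series. Indeed, for an integer polynomial $P$ the series $\sum_r(P(r)^2-1)z^r$ is rational, and it is nonnegative exactly when $P$ has no zero in $\N^d$. By Matiyasevich's theorem this is undecidable. Such inputs turn out to be exceptional.

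\begin{corollary}[Deciding nonnegativity]\label{cor:decide}
There is a procedure which, given $G,H\in\Q[z]$ with $H(0)=1$, returns either a negative coefficient of $G/H$ or a system exhibiting $G/H$ as $\Q_+$-rational, if it halts. It halts on every input that satisfies the hypotheses of Theorem~\ref{thm:suff} with $K=\Q$. For each $B$, it halts on every input supported on $B$ outside the nowhere dense set $\partial\cP_B$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

The proof of Theorem~\ref{thm:suff} has three parts: a ratio theorem, the construction of a positive system for one sheet, and the passage to several sheets. In the first two, $H\in K[\Sigma]$ is a fixed Perron polynomial, $\Gamma=\Gamma_H$, and $1/H=\sum u_rz^r$.

\subsection*{A uniform ratio theorem}

\begin{lemma}[Lifting]\label{lem:lift}
Suppose that $Q\in\R[\Sigma]$ satisfies {\rm(P2)} at $y$. Then $Q=\widetilde Q\bigl((z^\alpha)_{\alpha\in A}\bigr)$ for a real polynomial $\widetilde Q$ in variables $Z_\alpha$, all of whose first partial derivatives are negative at $(y^\alpha)_{\alpha\in A}$.
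\end{lemma}

\begin{proof}
Let $I$ be the kernel of the substitution $Z_\alpha\mapsto z^\alpha$. The gradients at $y$ of all lifts $\widetilde Q$ form an affine space with direction $\{\nabla f(y):f\in I\}$. Suppose that it misses the open negative orthant. By separation there is a nonzero vector $c\ge0$, orthogonal to this direction, with $c\cdot\nabla\widetilde Q(y)\ge0$. Then $f\mapsto c\cdot\nabla f(y)$ vanishes on $I$ and defines a positive tangent vector $\delta$ with $\delta Q\ge0$. This contradicts (P2).
\end{proof}

Let $\tau$ be a face of dimension $k\ge1$. Choose a basis of the group $\Z\tau$ in which $s=(\hat s,s_k)\in\Z^{k-1}\times\Z$ has degree $|s|$ equal to a fixed positive multiple of $s_k$. The points of $X$ with support $\tau$ then have coordinates $(\eta,w)\in(\C^*)^{k-1}\times\C^*$, with $\xi^s=\eta^{\hat s}w^{s_k}$. Along a ray only $w$ varies. Let $\Pi_\tau\subset\R^{k-1}$ be the convex hull of the points $\hat\alpha/\alpha_k$ for $\alpha\in A\cap\tau$.

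\begin{lemma}[Curvature of a sheet]\label{lem:face}
The points of $\Gamma$ with support $\tau$ are $(e^\sigma,e^{-\phi(\sigma)})$ for $\sigma\in\R^{k-1}$, where $\phi$ is real analytic with positive definite Hessian. The gradient of $\phi$ takes every value in the interior of $\Pi_\tau$.
\end{lemma}

\begin{proof}
The function $\phi$ is analytic because it describes a simple root. By (P1), $\re\phi(\sigma+i\theta)<\phi(\sigma)$ for small real $\theta\ne0$, locally in $\sigma$. We now use a classical argument; compare \cite{DA1}. Restrict $\phi$ to a real line through $\sigma$, with complexified parameter $\zeta$. By strictness the restriction is not affine. Let $c\zeta^p$ be its first nonzero Taylor term with $p\ge2$. The inequality at $\zeta=\epsilon e^{i\varphi}$ gives, as $\epsilon\to0$,
$$c\,(\cos p\varphi-\cos^p\varphi)\le0\qquad\text{for all }\varphi.$$
Taking $\varphi=\pi/p$ shows that $c>0$. If $p\ge3$, taking $\varphi=2\pi/p$ gives a contradiction. So the Hessian is positive definite.

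Since $\Gamma$ is compact and omits $\zero$, the quantity
$$\max_{\alpha\in A\cap\tau}\frac{\log y^\alpha}{\alpha_k}=\max_{\gamma\in\Pi_\tau}\gamma\cdot\sigma-\phi(\sigma),\qquad y=(e^\sigma,e^{-\phi(\sigma)}),$$
is bounded. For $\gamma$ in the interior of $\Pi_\tau$, the function $\phi(\sigma)-\gamma\cdot\sigma$ therefore tends to infinity with $|\sigma|$, and it has a minimum.
\end{proof}

\begin{proposition}[Ratio theorem]\label{prop:ratio}
Every sequence tending to infinity in $\Sigma$ has a subsequence along which $u_r>0$ and, for some $y\in\Gamma$,
$$\frac{[z^r](g/H)}{u_r}\longrightarrow g(y)\qquad\text{for all }g\in\R[\Sigma].$$
In particular, if $g>0$ on $\Gamma$, then $[z^r](g/H)>0$ for all but finitely many $r\in\Sigma$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which $r/|r|$ converges. The limit lies in the relative interior of the cone over a face $\tau\ne\{0\}$, and determines an interior point $\gamma$ of $\Pi_\tau$. Let $y\in\Gamma$ be the point with support $\tau$ at which $\nabla\phi=\gamma$.

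\emph{Separating the transversal monomials.} Take the lift of $H$ at $y$ given by Lemma~\ref{lem:lift}. Replace $Z_\alpha$ by $\eta^{\hat\alpha}w^{\alpha_k}$ for $\alpha\in A\cap\tau$, and by a new variable $v_\alpha$ for $\alpha\in A\setminus\tau$. The result $\check H(\eta,w,v)$ satisfies $\check H(\eta,w,0)=H_\tau$, and $\partial\check H/\partial v_\alpha<0$ at $(y,0)$. Obtain $\check g$ in the same way from any lift of $g$, so that $\check g(y,0)=g(y)$.

The coefficient $[z^r](g/H)$ is the sum of the coefficients of $\eta^{\hat s}w^{s_k}v^j$ in $\check g/\check H$ over the finite nonempty set of pairs $(s,j)\in\tau\times\N^{A\setminus\tau}$ with $s+\sum j_\alpha\alpha=r$. Applying a nonnegative linear form that vanishes exactly on $\tau$ shows that $|j|=o(|r|)$, uniformly on this set.

Write $n=s_k$, and let $c(g)$ be the coefficient of $\eta^{\hat s}w^nv^j$. It suffices to prove the following. Suppose that
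$$n\to\infty,\qquad \hat s/n\to\gamma,\qquad j/n\to0,$$
and that each $j_\alpha$ is constant or tends to infinity. Then
\begin{equation}\label{eq:goal}
c(g)=(g(y)+o(1))\,C,
\end{equation}
where $C=C(\hat s,n,j)>0$ does not depend on $g$. Indeed, any failure of uniformity in the sum would produce such a sequence violating \eqref{eq:goal}. If $j_\alpha=0$ we set $v_\alpha=0$ and discard that variable. After a positive rescaling of $\eta$ and $w$, we may assume that $y=(1,1)$.

\emph{The residue.} By (P1), the only zero of $\check H(\eta,w,0)$ with $\eta$ on the unit torus and $|w|\le1$ is $(1,1)$, and it is simple in $w$. Near it the zero set of $\check H$ is $w=e^{-\Phi(\log\eta,v)}$, where $\Phi$ is analytic, $\Phi(\cdot,0)=\phi$, and
$$\Phi_{v_\alpha}(0,0)=\check H_{v_\alpha}/\check H_w>0.$$
Fix a small $\epsilon>0$, and put $\eta=e^{\sigma+i\theta}$ with $\theta\in[-\pi,\pi]^{k-1}$. Pushing the contour in $w$ slightly beyond the unit circle gives, for some $c>0$ and uniformly for small $\sigma$ and $v$,
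$$[w^n]\frac{\check g}{\check H}=\mathbf 1_{|\theta|\le\epsilon}\;b\,e^{n\Phi}+O(e^{-cn}).$$
Here $b=-\check g/(w\check H_w)$ is evaluated at the root. Its value at the origin is $g(y)$ times a positive constant.

\emph{The saddle.} Choose real $\sigma$ and $v$ satisfying
$$\nabla_\sigma\Phi(\sigma,v)=\hat s/n,\qquad v_\alpha\Phi_{v_\alpha}(\sigma,v)=j_\alpha/n.$$
At the origin the Jacobian of the left sides is block triangular. Its diagonal blocks are the Hessian $\mathsf Q$ of $\phi$ and a positive diagonal matrix. So a solution exists and tends to $0$, and $v_\alpha$ is positive and of order $j_\alpha/n$. Cauchy's formula in the remaining variables shows that $c(g)$ is a positive number, independent of $g$, times
\begin{equation}\label{eq:integral}
\int_{|\theta|\le\epsilon}\int_{|\varphi_\alpha|\le\pi}b\,e^{\Psi}\,d\varphi\,d\theta+O(e^{-cn/2}),
\end{equation}
where
$$\Psi=n\Phi(\sigma+i\theta,ve^{i\varphi})-n\Phi(\sigma,v)-i\hat s\cdot\theta-ij\cdot\varphi.$$
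Expand $\Phi$ about $(\sigma,v)$ in the increments $i\theta$ and $D_\alpha=v_\alpha(e^{i\varphi_\alpha}-1)$. Since $j/n\to0$, we have $n|D|^2=o(1)\sum j_\alpha\varphi_\alpha^2$. The mixed terms are $O(n|\theta||D|)$ and are bounded by the Cauchy--Schwarz inequality. This gives
$$\Psi=\sum_\alpha j_\alpha(e^{i\varphi_\alpha}-1-i\varphi_\alpha)-\frac n2\theta^T\mathsf Q\theta+O(n|\theta|^3)+o(1)\Bigl(n|\theta|^2+\sum_\alpha j_\alpha\varphi_\alpha^2\Bigr).$$
If $\epsilon$ was chosen small enough, then $\re\Psi\le-c'(n|\theta|^2+\sum j_\alpha\varphi_\alpha^2)$ for some $c'>0$. Rescale $\theta$ by $\sqrt n$ and $\varphi_\alpha$ by $\sqrt{j_\alpha}$. By dominated convergence, $n^{(k-1)/2}\prod j_\alpha^{1/2}$ times \eqref{eq:integral} tends to
$$b(0,0)\int_{\R^{k-1}}e^{-\theta^T\mathsf Q\theta/2}\,d\theta\;\prod_\alpha I_\alpha.$$
Here $I_\alpha=\sqrt{2\pi}$ if $j_\alpha\to\infty$, and $I_\alpha=2\pi\,j_\alpha^{\,j_\alpha+1/2}e^{-j_\alpha}/j_\alpha!$ if $j_\alpha$ is constant. All these factors are positive, which proves \eqref{eq:goal}.
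\end{proof}

To obtain integer weights we shall round coefficients, so we need to know where $u_r$ stays bounded. Call a face $\tau$ \emph{thin} if $\tau=\N\alpha$ and $H_\tau=1-z^\alpha$ for some $\alpha$.

\begin{lemma}[Integer coefficients]\label{lem:thin}
Let $K=\Z$. Then $x^r\le1$ for all $x\in\Delta_H$ and $r\in\Sigma$. Moreover $u_r\to\infty$ as $r\to\infty$ in $\Sigma$ outside the thin faces.
\end{lemma}

\begin{proof}
We have $u_r\ge1$ for large $r\in\Sigma$, and $1/H$ converges on $\Delta_H\setminus\Gamma$. This gives the first claim.

Suppose that $u_r$ equals a constant $c$ along a sequence as in Proposition~\ref{prop:ratio}. Then $cy^s=\lim u_{r-s}$ is an integer for each $s\in\Sigma$. Applying this to all multiples of $s$ shows that $y^s\in\{0,1\}$. So $y=1_\tau$ for a face $\tau$. If infinitely many terms $r$ lay outside $\tau$, some $\alpha\in A\setminus\tau$ would have $r-\alpha\in\Sigma$ infinitely often. Then $u_{r-\alpha}\ge1$, contrary to $y^\alpha=0$. So $r\in\tau$ eventually.

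In the coordinates of Lemma~\ref{lem:face} we have $\phi(0)=0$. The first claim gives $\hat s\cdot\sigma\le s_k\phi(\sigma)$ for all $\sigma$ and all $s\in\tau$. Hence $\hat s=s_k\nabla\phi(0)$ on $\tau$, and $k=1$. Now $H_\tau=(1-w)h(w)$, where $h\in\Z[w]$ has constant term $1$ and no roots in $|w|\le1$. If $h$ had roots, their product would have modulus at most $1$. So $h=1$, and $\tau$ is thin.
\end{proof}

\subsection*{A positive system for one sheet}

Let $\cR$ be the set of series supported on $\Sigma$, with coefficients in $K$, that differ from a $K_+$-rational series by a polynomial. Let $\cR^+$ consist of those whose coefficients are positive at all but finitely many points of $\Sigma$. Both sets are closed under addition of elements of $\cR$, and $\cR$ is closed under multiplication by $K_+[\Sigma]$.

\begin{lemma}[Tails]\label{lem:tail}
\emph{(i)} If $f\in\cR$, then $f_{\ge n}$ is $K_+$-rational for all large $n$. In particular, if $f\in\cR$ and $f\ge0$, then $f$ is $K_+$-rational.

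\emph{(ii)} Let $\ff=\bb+\mP\ff$, where $\bb$ has entries in $\cR$, and $\mP$ has entries in $K_+[\Sigma]$ with $\mP(0)=0$. If $\ff$ has only finitely many negative coefficients, then its entries belong to $\cR$.
\end{lemma}

\begin{proof}
Any solution of $\ff=\bb+\mP\ff$ satisfies
$$\ff_{\ge n}=\bb_{\ge n}+(\mP\,\ff_{<n})_{\ge n}+\mP\,\ff_{\ge n}.$$
The middle term is a polynomial, and it involves only coefficients of $\ff$ of degree at least $n-\deg\mP$. Applied to the system defining a $K_+$-rational series, this proves (i). In (ii), for large $n$ the first two terms on the right are $K_+$-rational. So are the entries of $(I-\mP)^{-1}$, and hence so are those of $\ff_{\ge n}$.
\end{proof}

\begin{lemma}[An auxiliary sheet]\label{lem:aux}
For each $\mu\in(0,1)$ there are a positive integer $e$ and a polynomial $p\in\N[\Sigma]$ with $p(0)=0$ such that $p(y)<e<p(\mu^{-1}\cdot y)$ for all $y\in\Gamma$.
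\end{lemma}

\begin{proof}
Fix $\nu\in(\mu,1)$ and consider $p_0=\sum_{n_0\le|r|\le n_1}u_r\nu^{|r|}z^r$. By Proposition~\ref{prop:ratio} and \eqref{eq:cauchy}, we can choose $n_0\ge1$ so that $p_0$ has nonnegative coefficients and $p_0<1$ on $\Gamma$, whatever $n_1$ is. The series $1/H$ diverges at $(\nu/\mu)\cdot y$ for each $y\in\Gamma$. By monotonicity and compactness, $p_0>1$ on $\mu^{-1}\cdot\Gamma$ for large $n_1$. Approximate the coefficients by nonnegative rationals and clear denominators.
\end{proof}

The next proposition is the central step. It says that, modulo $H$, two polynomials positively generate all polynomials that are positive on $\Gamma$.

\begin{proposition}[Two generators]\label{prop:two}
There is $E\in\Z[\Sigma]$, positive on $\Gamma$, such that every $g\in K[\Sigma]$ that is positive on $\Gamma$ can be written
$$g=WH+P_1+P_2E,$$
with $W\in K[\Sigma]$ and with $P_1,P_2\in K_+[\Sigma]$ having no constant term.
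\end{proposition}

\begin{proof}
For $y\in\Gamma$ the polynomial $h_y(t)=H(t\cdot y)/(1-t)$ is positive on $[0,1]$, and it depends continuously on $y$. Fix rationals $0<\lambda<\mu<1$ such that every $h_y$ is positive on $[0,1/\lambda]$. Let $E=e-p$, with $e$ and $p$ given by Lemma~\ref{lem:aux} for this $\mu$.

\emph{A problem in one variable.} We find an integer $M$ and polynomials $\chi,\kappa\in\Q_+[t]$ such that $\chi(1)=1$, $\deg\chi\le M$, $\deg\kappa\le M':=M+\deg H$, and
\begin{equation}\label{eq:profile}
[t^k]\bigl(h_y(t)\chi(t)-E(t\cdot y)\kappa(t)\bigr)>0\qquad(0\le k\le M',\ y\in\Gamma).
\end{equation}

For large $L$, expand $h_y$ in the Bernstein basis:
$$h_y(t)=\sum_{l=0}^L\beta_l(y)\binom Ll(\lambda t)^l(1-\lambda t)^{L-l}.$$
The classical estimate $\beta_l(y)=h_y(l/(L\lambda))+O(1/L)$ is uniform in $l$ and $y$, because the $h_y$ have bounded degree and coefficients. So we may fix $L\ge1$ with all $\beta_l(y)>0$. With $\chi^*=(1-\lambda t)^{-L}$, every coefficient of $h_y\chi^*$ is then positive.

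Put $\kappa^*=\epsilon/(1-\mu t)$ with $\epsilon>0$ rational. For $k\ge\deg p$,
$$-[t^k]E(t\cdot y)\kappa^*(t)=\epsilon\mu^k\bigl(p(\mu^{-1}\cdot y)-e\bigr)\ge c\,\epsilon\mu^k,$$
where $c>0$ is independent of $y$. Choose $\epsilon$ so small that $h_y\chi^*-E(t\cdot y)\kappa^*$ also has positive coefficients for $k<\deg p$.

Now truncate $\chi^*$ after degree $M$, and $\kappa^*$ after degree $M'$. Among the coefficients with $k\le M'$, only those with $k>M$ change. They change by $O(M^L\lambda^M)=o(\mu^{M'})$, so they remain positive if $M$ is large. Dividing both truncations by the value of the first at $t=1$ gives \eqref{eq:profile}.

\emph{Cutting off the series.} Write $g/H=\sum b_rz^r$. For a large integer $N$ and a series $\psi=\sum_{k\ge0}\psi_kt^k$, put
$$V[\psi]=\sum_{|r|\ge N}\psi_{|r|-N}\,b_rz^r.$$
Take $\psi=\chi/(1-t)$, so that $\psi_k=1$ for $k\ge M$. Define
$$W=g/H-V[\psi],\qquad P_2=V[\kappa],\qquad P_1=g-WH-P_2E=H\,V[\psi]-E\,V[\kappa].$$
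Then $W$ is a polynomial of degree less than $N+M$, and $P_2\ge0$ has degree at most $N+M'$. The polynomial $P_1$ has no terms of degree below $N$. In degrees above $N+M'$ it agrees with $pP_2\ge0$.

It remains to examine $r\in\Sigma$ with $|r|=N+k$ and $0\le k\le M'$. Fix $k$ and let $N\to\infty$ along a sequence as in Proposition~\ref{prop:ratio}. For each $s\in\Sigma$ we have $b_{r-s}/u_r\to g(y)y^s$. Therefore
$$\frac{[z^r]P_1}{u_r}\longrightarrow g(y)\,[t^k]\bigl(H(t\cdot y)\psi(t)-E(t\cdot y)\kappa(t)\bigr),$$
which is positive by \eqref{eq:profile}. So there is $c'>0$ such that, for all large $N$,
\begin{equation}\label{eq:margin}
[z^r]P_1\ge c'u_r>0\qquad(r\in\Sigma,\ N\le|r|\le N+M').
\end{equation}
This completes the proof when $K$ is a field.

\emph{Rounding.} Let $K=\Z$. Form $W'$ and $P_2'$ by rounding the coefficients of $W$ and $P_2$ down to integers, except that on thin faces all coefficients of degree at least $N$ are set to $0$. On a thin face $\tau$ we have $b_r=g(1_\tau)$ for large $r$. So every coefficient changes by an amount bounded independently of $N$. Coefficients of degree below $N$ do not change.

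Put $P_1'=g-W'H-P_2'E$. As before, it vanishes in degrees below $N$ and agrees with $pP_2'\ge0$ in degrees above $N+M'$. In between, and off the thin faces, its coefficients are positive for large $N$ by \eqref{eq:margin} and Lemma~\ref{lem:thin}. On a thin face $\tau=\N\alpha$, the part of $P_1'$ supported on $\tau$ is
$$g_\tau-(1-z^\alpha)\Bigl(\frac{g_\tau}{1-z^\alpha}\Bigr)_{<N}=g(1_\tau)\,z^{n\alpha},$$
where $n$ is the least integer with $n|\alpha|\ge N$. This is nonnegative because $1_\tau\in\Gamma$.
\end{proof}

\begin{corollary}\label{cor:sheet}
If $g\in K[\Sigma]$ is positive on $\Gamma$, then $g/H\in\cR^+$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:two} to the polynomials $1$ and $E$, and divide by $H$. The vector $\ff=(1/H,E/H)$ then satisfies a system $\ff=\bb+\mP\ff$ in which $\bb$ is polynomial. By Proposition~\ref{prop:ratio} and Lemma~\ref{lem:tail}, its entries are in $\cR$. Hence so is $g/H=W+P_1/H+P_2E/H$. Its coefficients are eventually positive by Proposition~\ref{prop:ratio}.
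\end{proof}

\subsection*{Proof of Theorem~\ref{thm:suff}}

Put $Y=H_1\cdots H_m$, $\Delta_j=\Delta_{H_j}$ and $\Delta=\bigcap_{j\ge1}\Delta_j$. By Lemma~\ref{lem:tail} it suffices to show that $F\in\cR^+$.

\emph{Step 1: products.} We claim that if $g_j\in K[\Sigma]$ is positive on $\Delta_j$ for each $j\ge1$, then $\prod_j(g_j/H_j)\in\cR^+$. The case $m=1$ is Corollary~\ref{cor:sheet}. For $m>1$, let $f=g_1/H_1$ and $f'=\prod_{j\ge2}(g_j/H_j)$. Both belong to $\cR^+$ by induction.

The partial sums $f'_{<n}$ are positive on any given compact subset of $X_+$ once $n$ is large. To see this, fix $x\in X_+$. If $x=\zero$, or if $t_{H_j}(x)>1$ for all $j\ge2$, the series $f'$ converges at $x$ to a positive value. Otherwise $f'(t\cdot x)\to+\infty$ as $t$ increases to $\min_{j\ge2}t_{H_j}(x)\le1$, and the series diverges to $+\infty$ at $x$. The partial sums are eventually nondecreasing in $n$, so compactness gives the assertion. The same applies to $f$.

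Choose $n$ so large that $f_{<n}>0$ on $\Delta_2$, that $f'_{<n}>0$ on $\Delta_1$, and that $f_{\ge n}$ and $f'_{\ge n}$ are $K_+$-rational. Then
$$ff'=f_{<n}\,f'+f'_{<n}\,f+f_{\ge n}f'_{\ge n}-f_{<n}f'_{<n}.$$
The first two terms are in $\cR^+$ by induction, the third is $K_+$-rational, and the last is a polynomial. This proves the claim.

\emph{Step 2: the case $H_0=1$.} On $\Delta$ we have $Y\ge0$, and $G>0$ wherever $Y=0$. Adding a large integer to $F$, we may therefore assume that $G>0$ on all of $\Delta$. Choose $\mu<1$ such that $G>0$ on $\mu^{-1}\cdot\Delta$. Apply Lemma~\ref{lem:aux} to each $H_j$, and put $E_j=e_j-p_j$ and $q_j=p_j/e_j$. Then $E_j>0$ on $\Delta_j$, so $E_j/Y\in\cR$ by Step~1. Also, a point of $X_+$ at which all $q_j\le1$ lies in $\mu^{-1}\cdot\Delta$. By compactness there is $\epsilon>0$ such that each point of $\Delta_1$ satisfies $G\ge\epsilon$, or $q_j\ge1+\epsilon$ for some $j$.

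We now use a device from proofs of Positivstellens\"atze; compare \cite{Sch}. Let $S_j=q_j^N/e_j$, with its coefficients rounded down if $K=\Z$, and put
$$G_0=G-\sum_jS_jE_j.$$
Where $q_j\le1$ we have $S_jE_j\le q_j^N(1-q_j)\le1/N$, and elsewhere on $X_+$ we have $S_jE_j\le0$. On $\Delta_1$ the rounding changes $S_j$ by $O(N^d)$, since $x^r\le1$ there by Lemma~\ref{lem:thin}. So $S_jE_j\to-\infty$ uniformly on the part of $\Delta_1$ where $q_j\ge1+\epsilon$. Hence $G_0>0$ on $\Delta_1$ for large $N$. By Step~1,
$$\frac GY=\frac{G_0}Y+\sum_jS_j\,\frac{E_j}Y\in\cR^+.$$

\emph{Step 3: the factor $H_0$.} By (ii), $H_0$ has no zero on the tori over $\Delta$. By compactness the same holds over $t_1\cdot\Delta$ for some $t_1>1$. So by \eqref{eq:cauchy} the series $1/H_0$ converges absolutely and uniformly on $\Delta$. Let $S=(1/H_0)_{<n}$, and write
$$q=1-SH_0=q_+-q_-,\qquad \bar q=q_++q_-,$$
where $q_\pm\ge0$ have disjoint supports. Then $q(0)=0$. For large $n$ we have $S>0$ and $\bar q<1/3$ on $\Delta$. Put $F_1=GS/Y$, so that $F=F_1+qF$. By Step~2, the four series
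$$F_1,\qquad(1-2q_+)F_1,\qquad(1-2q_-)F_1,\qquad(1-3\bar q)F_1$$
belong to $\cR^+$.

Let $D=F-F_1$, so that $D=qF_1+qD$. For large $l$, let $\theta_l$ be the maximum of $|[z^r]D|/[z^r]F_1$ over $r\in\Sigma$ with $|r|=l$, or $0$ if there is no such $r$. Since $\bar qF_1\le F_1/3$ in large degrees,
$$\theta_l\le\tfrac13\Bigl(1+\max_{l-\deg q\le l'<l}\theta_{l'}\Bigr).$$
Thus $\theta_l$ is bounded and $\limsup\theta_l\le\frac12$. So $F$ and $F_2=2F_1-F$ have positive coefficients at all but finitely many points of $\Sigma$. They satisfy
\begin{align*}
F&=(1-2q_-)F_1+q_+F+q_-F_2,\\
F_2&=(1-2q_+)F_1+q_-F+q_+F_2,
\end{align*}
and Lemma~\ref{lem:tail} gives $F\in\cR^+$. \qed

\subsection*{Proof of Theorem~\ref{thm:nec}}

Let $F$ be an entry of the solution of $\ff=\bb+\mP\ff$. Delete the indices whose series is zero, and then those that cannot be reached from the index of $F$. For each entry $f$ of $(I-\mP)^{-1}$ we now have
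\begin{equation}\label{eq:trim}
F\ge c\,z^sf\qquad\text{for some }c>0,\ s\in\N^d.
\end{equation}
Hence $\mP(x)$ has spectral radius less than $1$ at each $x\in\R^d_{>0}$ with $t_H(x)>1$.

Since $H$ divides $\det(I-\mP)$, the factor $Q$ divides $D=\det(I-\mM)$ for some nonzero irreducible diagonal block $\mM$ of $\mP$. For $x\in\R^d_{>0}$, let $\rho(x)$ be the spectral radius of $\mM(x)$. By the Perron--Frobenius theorem it is a simple eigenvalue, so it is real analytic in $x$. As $\mM(0)=0$, we have $\rho(tx)\ge t\rho(x)$ for $t\ge1$. Thus $\Gamma=\{\rho=1\}$ is a connected real analytic hypersurface meeting each inner ray once, and $D$ has a simple zero along the ray at each point of $\Gamma$.

We use Wielandt's theorem \cite[Section~8.4]{HJ}. It states that if a complex matrix is bounded entrywise in modulus by an irreducible nonnegative matrix of spectral radius $\rho$, then its eigenvalues have modulus at most $\rho$; and if $\rho$ is one of them, the two matrices are conjugate by a diagonal unitary matrix.

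Suppose that $\xi$ is inner, $\rho(|\xi|)\le1$ and $Q(\xi)=0$. Such a point exists, by hypothesis and \eqref{eq:trim}. Wielandt's theorem gives $|\xi|\in\Gamma$ and $\mM(\xi)=\mathsf U\,\mM(|\xi|)\,\mathsf U^{-1}$. In particular, all the monomials of any one entry of $\mM$ have the same argument at $\omega=\xi/|\xi|$. So $\mM(\omega z)=\mathsf U\,\mM(z)\,\mathsf U^{-1}$ identically, and $D(\omega z)=D(z)$.

It follows that $\sum z_j\,\partial D/\partial z_j\ne0$ at $\xi$. Hence the same is true of $Q$, and $D/Q$ does not vanish at $\xi$. Therefore $Q(\omega x)=0$ for $x\in\Gamma$ near $|\xi|$, and by analyticity for all $x\in\Gamma$.

Let $\Omega$ be the set of all $\omega$ obtained in this way. We have shown that $Q$ has no inner zero $\xi$ with $\rho(|\xi|)<1$, and that its inner zeros with $\rho(|\xi|)=1$ are exactly the points of $\Omega\Gamma$. The last assertion follows because an inner minimal point of $H$ is minimal for each factor that vanishes there. \qed

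\subsection*{Proof of Theorem~\ref{thm:iff}}

Suppose that the three conditions hold. At a minimal point $y$ of $H$, both $F(t\cdot y)$ and $H(t\cdot y)$ are nonnegative for $0\le t<1$. So $G(y)>0$, and Theorem~\ref{thm:suff} applies.

Conversely, let $F$ be $K_+$-rational. Since $\Sigma$ generates $\Z^d$, the inner points of $X$ are identified with $(\C^*)^d$. Let $Q$ be one of $H_1,\dots,H_m$, and take $\rho$, $\Gamma$ and $\Omega$ from the preceding proof. By (a) we need only check (P1) and (P2) on inner rays.

For (P1) we show that $\Omega=\{1\}$. Let $\omega\in\Omega$. Choose a one-dimensional face $\tau$, which is proper because $d\ge2$, and choose inner points $x_n'\in X_+$ converging to $1_\tau$. Let $x_n=t_n\cdot x_n'\in\Gamma$, and let $y=t_0\cdot1_\tau$ be the minimal point of $Q$ given by (a). Since $Q$ changes sign along the ray at $y$, we have $\limsup t_n\le t_0$. Any limit point $t$ of $(t_n)$ satisfies $Q(\omega(t\cdot1_\tau))=0$. By (P1) on this ray, $t=t_0$ and $\omega y=y$. So $x_n$ and $\omega x_n$ both tend to $y$. Using the lift of Lemma~\ref{lem:lift} at $y$, we find
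$$Q(\omega x_n)-Q(x_n)=\sum_{\alpha\in A}\Bigl(\frac{\partial\widetilde Q}{\partial Z_\alpha}(y)+o(1)\Bigr)(\omega^\alpha-1)\,x_n^\alpha .$$
The left side is at most $0$, because $Q(\omega x_n)=0\le Q(x_n)$. If some $\omega^\alpha\ne1$, the right side has positive real part for large $n$. Hence $\omega^\alpha=1$ for all $\alpha\in A$, and $\omega=1$.

For (P2), a positive tangent vector at $y\in\Gamma$ has the form $\delta z^r=(\nu\cdot r)y^r$, where $\nu\in\R^d$ is nonzero and $\nu\cdot r\ge0$ on $\Sigma$. Put $f(s)=\log\rho(ye^{s\nu})$. Since $Q$ vanishes simply on $\Gamma$ and is positive where $\rho<1$, the number $\delta Q$ is a negative multiple of $f'(0)$. The function $f$ is analytic, and it is convex by Kingman's theorem \cite{Ki} that the spectral radius of a matrix with log-convex entries is log-convex. Because $1/Q$ is supported on $\Sigma$, its convergence at a point $x$ implies its convergence at $xe^{s\nu}$ for $s\le0$. So $f(s)\le0=f(0)$ for $s\le0$.

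If $f'(0)\le0$, convexity and analyticity force $f\equiv0$. Then $1/Q$ converges absolutely at $\frac12\cdot(ye^{s\nu})$ for every $s>0$. Choose a one-dimensional face $\tau$ on which $\nu$ does not vanish identically. Then $1/Q_\tau$ is entire, contrary to (a). Thus $f'(0)>0$, and $Q$ is Perron.

Finally, let $y$ be a minimal point of $H$ not covered by (b). It is inner and positive, and $H$ has a simple zero along its ray. Since $\det(I-\mP(y))=0$, some entry of $(I-\mP(ty))^{-1}$ is unbounded as $t\uparrow1$. By \eqref{eq:trim} so is $F(ty)$. Hence $G(y)\ne0$. \qed

\subsection*{Proof of Theorem~\ref{thm:stable}}

We first record a property of every interior point $(G,H)$ of $\cP_B$:
\begin{equation}\label{eq:star}
\text{if }H(t\cdot x)>0\text{ for }0\le t\le1,\text{ then }t_H(x)>1.
\end{equation}
Indeed, $(G\pm\epsilon)/H\ge0$ for some $\epsilon>0$, so $|u_r|\le a_r/\epsilon$. By Pringsheim's theorem in the variable $t$, the series $G/H$ converges at $x$. So $1/H$ converges absolutely there. Property \eqref{eq:star} also holds for the small perturbations of $H$ used below, all of which are supported on $B$.

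Fix $x\in X_+\setminus\{\zero\}$, and choose $\alpha\in A$ with $x^\alpha>0$. Suppose that $H$ is positive on the whole ray. Then so is $H+\epsilon z^\alpha$. By \eqref{eq:star}, both restrict to polynomials in $t$ with no complex roots. They cannot both be constant, so this is impossible. Let $y$ be the first zero of $H$ on the ray. By \eqref{eq:star} it is minimal, and $(G-\epsilon)/H\ge0$ gives $G(y)\ge\epsilon>0$.

The zero is simple along the ray. Otherwise $H(t\cdot y)\sim c(1-t)^k$ as $t\to1$, with $c>0$ and $k\ge2$. The polynomial $H+\epsilon z^\alpha$ is positive at $t\cdot y$ for $0\le t\le1$, and it has $k$ roots
$$t=1-(-\epsilon y^\alpha/c)^{1/k}(1+o(1))\qquad(\epsilon\downarrow0).$$
If $k\ge3$, one of these has $|t|<1$, contrary to \eqref{eq:star}. If $k=2$, the polynomial stays positive on an interval $[0,t_1]$ with $t_1>1$ independent of $\epsilon$, and the roots again contradict \eqref{eq:star}.

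Suppose that $H(\xi)=0$ for some $\xi\in\T(y)$ other than $y$. Choose $\beta\in A$ with $\xi^\beta\ne y^\beta$. The real polynomial $q=(z^\beta-\xi^\beta)(z^\beta-\overline{\xi^\beta})$ is nonnegative on $X_+$, positive at $y$, and zero at $\xi$. So $H+\epsilon q$ violates \eqref{eq:star} at $y$. This proves (P1).

Let $\delta$ be a positive tangent vector at $y$. The left side of \eqref{eq:leibniz} has nonnegative coefficients, and the right side has no pole in $|t|<1$. Letting $t\uparrow1$ in the numerator gives $G(y)\,\delta H\le0$, so $\delta H\le0$. Choose $\beta\in A$ with $\delta z^\beta>0$. Since the zero is simple, $y$ is also the first zero on its ray of $H+\epsilon(z^\beta-y^\beta)$. The same argument applied to this polynomial gives $\delta H\le-\epsilon\,\delta z^\beta<0$. This proves (P2), and Theorem~\ref{thm:suff} with $m=1$ finishes the proof. \qed

\subsection*{Proofs of the corollaries}

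For Corollary~\ref{cor:one}, put $R=p/H$, so that $R\ge p$ and $H-p=H(1-R)$. On any ray, $R(t\cdot x)$ is a nonconstant rational function of $t$ with nonnegative coefficients and $R(\zero)=0$. It tends to infinity as $t$ increases to its radius of convergence, which is also that of $1/H(t\cdot x)$. So $R(y)=1$ at a point $y$ of the ray with $t_H(y)>1$.

Suppose that $\xi\in\T(t\cdot y)$ with $t\le1$ is a zero of $H-p$. Then $R(\xi)=R(y)$. Equality in the triangle inequality gives $\xi^\alpha=y^\alpha$ for all $\alpha\in A$, so $\xi=y$. This is (P1). By \eqref{eq:leibniz}, a positive tangent vector at $y$ satisfies $\delta R\ge\delta p>0$, and so $\delta(H-p)=-H(y)\,\delta R<0$. This is (P2). Since $1/(H-p)=(1/H)/(1-R)\ge0$, Theorem~\ref{thm:suff} applies. For the last assertion, take $p=\epsilon\sum_{\alpha\in A}z^\alpha$.

For Corollary~\ref{cor:decide}, run two searches in parallel. The first computes the coefficients of $G/H$ one by one. The second enumerates the finite systems over $\Q_+[z]$ and compares their solutions with $G/H$ as rational functions. By Theorems~\ref{thm:suff} and~\ref{thm:stable} with $K=\Q$, one of the searches succeeds on each of the stated inputs. The boundary of the closed set $\cP_B$ is nowhere dense. \qed

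\section{Further discussion}\label{sec:future}

\textbf{The remaining cases.} We have not characterized all $\N$-rational series in several variables. Neither hypothesis of Theorem~\ref{thm:iff} can simply be deleted. The series $1/((1-x)^2-y)$ is $\N$-rational, but two roots of its denominator collide on the face $y=0$, so the denominator is not Perron. The sum $1/(1-x-2y)+1/(1-2x-y)$ is $\N$-rational, but its numerator vanishes at the double point. A complete criterion would need a finer scale of analysis near the faces in the first situation, and information about nonminimal points in the second. We do not know whether $\N$-rationality is decidable for all rational series.

\textbf{Which local geometries occur.} Pemantle and Wilson \cite{PW2} left cone points untreated, and asked whether degenerate Hessians arise for nonnegative sequences. Theorem~\ref{thm:nec} shows that a transfer matrix never produces an inner cone point. Theorem~\ref{thm:stable} and Lemma~\ref{lem:face} show that a stably nonnegative function has neither a cone point nor a degenerate Hessian on any face. Within $\cP_B$, both phenomena are therefore confined to the boundary, as at $c=4$ in Example~\ref{eg:AG}.

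\textbf{Effective computation.} The system for a single sheet has only two unknown series, but the degrees of its entries depend on the rate of convergence in Proposition~\ref{prop:ratio}. We have given no bound on that rate, and the search in Corollary~\ref{cor:decide} is not practical. Explicit error terms in the ratio theorem would bound both the size of the graph and the number of coefficients whose signs have to be checked.

\end{document}
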